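\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{The proportion of Beauville groups among finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Beauville groups; finite $p$-groups; enumeration of groups; free Lie algebras}

\begin{abstract}
We determine whether most $2$-generator finite $p$-groups are Beauville groups, when the groups are counted by $p$-class.
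As the $p$-class $c$ tends to infinity, the proportion of Beauville groups tends to $1$ if $p\ge 5$, and to $0$ if $p=2$ or $3$.
For $p\ge 5$, the proportion of exceptions is $p^{-(1+o(1))2^c/c}$, uniformly in $p$.
The same dichotomy holds among the groups of order $p^n$ and least possible $p$-class, for $n$ in an explicit set of positive lower density.
These results rest on an asymptotic formula for the number of $2$-generator $p$-groups of $p$-class $c$, together with a description of almost all of them.
This extends work of Helleloid and Martin on groups with at least five generators.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group $G$ acts faithfully on two compact Riemann surfaces $C_1$ and $C_2$ of genus greater than $1$, and that each map $C_i\to C_i/G$ is a covering of the sphere with three branch points.
If the diagonal action on $C_1\times C_2$ is free, then $(C_1\times C_2)/G$ is called an (unmixed) \emph{Beauville surface\/}, and $G$ is called a \emph{Beauville group\/}.

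This property can be read off from $G$ itself.
For $g,h\in G$, let $\Sigma(g,h)$ be the set of all conjugates of powers of $g$, $h$ and $gh$.
Then a non-trivial group $G$ is a Beauville group precisely when it has two generating pairs $\{x_1,y_1\}$ and $\{x_2,y_2\}$ with
\[
\Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=1.
\]
Two such pairs form a \emph{Beauville structure\/}.

The abelian Beauville groups are the groups $C_n\times C_n$ with $n>1$ coprime to $6$, by Catanese \cite{cat}, and all non-abelian finite simple groups except $A_5$ are Beauville groups \cite{FMP,GLL,GM}.
For finite $p$-groups, Fern\'andez-Alcober and G\"ul \cite{FG} extended Catanese's criterion to the groups with a well-behaved power structure, and they showed that it fails in general.

This raises the question of what happens in a typical $p$-group.
Fuertes, Gonz\'alez-Diez and Jaikin-Zapirain \cite{FGJ} suggested that most large $2$-generator $p$-groups should be Beauville groups.
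The evidence has been inconclusive.
As $p\to\infty$, the proportion of Beauville groups among the $2$-generator groups of order $p^n$ tends to $1$ for $n=5$ \cite{BBF}, but to $2/5$ for $n=6$ \cite{FG}, and Fairbairn \cite[Section 4]{fai} asked about larger $n$.
For fixed $p$, Fern\'andez-Alcober, G\"ul and Vannacci \cite{FGV} proved that the lower bound of Jaikin-Zapirain \cite{jai} for the number of $2$-generator groups of order $p^n$ is valid both for Beauville groups and for non-Beauville groups.
This does not tell which of the two kinds predominates.

In this paper we answer the question when the groups are counted by \emph{$p$-class\/}, that is, by the length of the series given by $\lambda_1(G)=G$ and $\lambda_{i+1}(G)=[\lambda_i(G),G]\lambda_i(G)^p$.
There are finitely many $2$-generator $p$-groups of each $p$-class.
They form one level of the tree produced by the $p$-group generation algorithm \cite{obr}, and this is the sense in which Martin \cite{mar} and Helleloid and Martin \cite{HM} speak of almost all $p$-groups.

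\begin{thmA}
Let $\beta(p,c)$ be the proportion of Beauville groups among the isomorphism classes of $2$-generator finite $p$-groups of $p$-class $c$.
Then
\[
\lim_{c\to\infty} \beta(p,c)
=
\begin{cases}
1, & \text{if $p\ge 5$,}
\\
0, & \text{if $p=2$ or $3$.}
\end{cases}
\]
More precisely, as $c\to\infty$ and uniformly in $p$, we have:
\begin{enumerate}
\item
$1-\beta(p,c)=p^{-(1+o(1))2^c/c}$ if $p\ge 5$.
\item
$\beta(p,c)\le p^{-(1+o(1))2^c/c}$ if $p=2$ or $3$.
\end{enumerate}
\end{thmA}

Thus, in this sense, the expectation of \cite{FGJ} is right exactly for $p\ge 5$.
By the uniformity in $p$, we also have $\beta(p,c)\to 1$ as $p\to\infty$, for every large enough $c$.

The main difficulty is to find out what a typical $2$-generator $p$-group looks like.
Let $F$ be the free pro-$p$ group of rank $2$.
It is classical that $\lambda_c(F)/\lambda_{c+1}(F)$ has dimension
\[
d_c=\ell_1+\cdots+\ell_c,
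\qquad\text{where}\quad
\ell_i=\frac1i\sum_{j\mid i}\mu(j)2^{i/j}.
\]
Let $\GG(r)$ be the number of subspaces of $\F_p^{\,r}$.
We call a function of $p$ and $c$ \emph{negligible\/} if its absolute value is at most $p^{-(1+o(1))2^c/c}$ as $c\to\infty$, uniformly in $p$.

\begin{thmB}
The number of isomorphism classes of $2$-generator finite $p$-groups of $p$-class $c$ is
\[
(1+\epsilon)\,\frac{\GG(d_c)}{(p^2-1)(p^2-p)},
\]
where $\epsilon$ is negligible.
All but a negligible proportion of these groups $G$ satisfy
\[
G/\lambda_c(G)\cong F/\lambda_c(F),
\qquad
\exp G=p^c,
\qquad
|G^{p^{c-1}}|\ge p^2.
\]
\end{thmB}

For odd $p$, the $p^{c-1}$st power map is a homomorphism in a group of $p$-class $c$.
Hence Theorem B shows that the criterion of \cite[Theorem A]{FG} applies to almost every $2$-generator $p$-group when $p$ is odd.
The groups $F/\lambda_{c+1}(F)$ themselves were treated by G\"ul \cite{gul}, who proved Boston's conjecture that they are Beauville groups for $p\ge 5$.

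For a fixed number $d\ge 5$ of generators, Helleloid and Martin \cite{HM} proved that almost all groups of large $p$-class have all their relators in the last layer of the series.
The case $d=2$ is critical.
A relator in the layer before the last one can be chosen in about $p^{d_{c-1}}$ ways.
On the other hand, each unit lost in the rank of the $p$-multiplicator divides the number of choices in the last layer by about $p^{d_c/2}$.
For two generators these exponents are asymptotically equal, and some sets of relators lower the rank by \emph{less\/} than their number.
We therefore have to count normal subgroups according to the loss of rank, and not according to their index.
We do so by means of a closure operation, which exists because the loss of rank is a submodular function.

The same estimate gives a result for groups of a given order.
Put $n_c=d_1+\cdots+d_c$.
If $n_{c-1}<n\le n_c$, then the least $p$-class of a $2$-generator group of order $p^n$ is $c$.
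We can deal with the upper half of each of these intervals.

\begin{thmC}
Let $(n_{c-1}+n_c)/2\le n\le n_c$, and consider the isomorphism classes of $2$-generator groups of order $p^n$ whose $p$-class is as small as possible.
Apart from a proportion of at most $p^{-(1/4+o(1))n}$ as $n\to\infty$, they are Beauville groups if $p\ge 5$, and they are not Beauville groups if $p=2$ or $3$.
\end{thmC}

We stress that we do not determine the proportion of Beauville groups among \emph{all\/} $2$-generator groups of order $p^n$, with no restriction on the $p$-class.
That form of the question remains open.

\vspace{10pt}

\noindent
\textit{Notation.\/}
By a $2$-generator group we mean one whose minimal number of generators is $2$.
We fix free generators $x$ and $y$ of $F$, and we write $\lambda_i$ for $\lambda_i(F)$.
All subgroups of $F$ are closed.
The constants implied by $O(\cdot)$ are absolute, and $o(\cdot)$ and $\sim$ refer to $c\to\infty$, uniformly in $p$.
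From $\ell_c\sim 2^c/c$ we get
\begin{equation}
\label{asymptotics}
d_c\sim 2\ell_c\sim \frac{2^{c+1}}{c},
\qquad
d_{c-1}\sim \frac{d_c}{2},
\qquad
n_{c-1}\sim d_c,
\qquad
\sum_{i<c}d_i^2\sim\frac{d_c^2}{3}.
\end{equation}
The number of subspaces of $\F_p^{\,r}$ of dimension $w$, or of codimension $w$, is denoted by $\binom{r}{w}_p$.
Since $\prod_{i\ge1}(1-2^{-i})>1/4$, for $0\le w\le r$ we have
\begin{equation}
\label{gauss}
p^{w(r-w)}\le \binom{r}{w}_p\le 4p^{w(r-w)},
\qquad\text{and hence}\qquad
\GG(r)=p^{r^2/4+O(1)}.
\end{equation}

\section{Groups with all relators in the last layer}
\label{last layer}

In this section we study the groups $F/N$ with $\lambda_{c+1}\le N\le\lambda_c$.
We decide, for almost all of them, whether they are Beauville groups.
We begin by recalling a description of the factors $\lambda_i/\lambda_{i+1}$.

Let $A=\F_p\langle X,Y\rangle$ be the free associative algebra, with bracket $[u,v]=uv-vu$.
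Let $L_i\subseteq A$ be the space of homogeneous Lie elements of degree $i$, which has dimension $\ell_i$.
For $a\in L_1$, put $q(a)=a$ if $p$ is odd, and $q(a)=a+a^2$ if $p=2$.
For $i\ge 2$, define
\[
V_i=\langle q(X),q(Y)\rangle\oplus L_2\oplus\cdots\oplus L_i.
\]
Thus $V_2\subset V_3\subset\cdots$ and $\dim V_i=d_i$.
The following is well known; see \cite{BK} or \cite[Chapter VIII, Section 1]{HB}.

\begin{lem}
\label{layers}
For $i\ge 2$ there are surjective homomorphisms $\varphi_i:\lambda_i\to V_i$, with kernel $\lambda_{i+1}$, such that:
\begin{enumerate}
\item
For $g\in\lambda_i$, we have $\varphi_{i+1}(g^p)=\varphi_i(g)$, and
\[
\varphi_{i+1}([g,x])=[\varphi_i(g),X],
\qquad
\varphi_{i+1}([g,y])=[\varphi_i(g),Y].
\]
\item
If $g\equiv x^{\alpha}y^{\gamma}\pmod{\lambda_2}$, then $\varphi_2(g^p)=q(\alpha X+\gamma Y)$.
Also, $\varphi_2([x,y])=[X,Y]$.
\end{enumerate}
\end{lem}

\begin{proof}
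Let $R$ be the $p$-adic completion of $\Z\langle X,Y\rangle$, and map $F$ to $1+pR$ by $x\mapsto 1+pX$ and $y\mapsto 1+pY$.
An element $g\in\lambda_i$ goes to some $1+p^iu$, and we let $\varphi_i(g)$ be the reduction of $u$ modulo $p$.
Expanding powers and commutators gives (i) and (ii), and these imply that $\varphi_i(\lambda_i)=V_i$.
The kernel contains $\lambda_{i+1}$, and it equals $\lambda_{i+1}$ because $|\lambda_i:\lambda_{i+1}|=p^{d_i}$.
\end{proof}

For $c\ge 2$ and a proper subspace $U$ of $V_c$, we set
\[
G_U=F/\varphi_c^{-1}(U).
\]
This is a $2$-generator group of $p$-class $c$, and $G_U/\lambda_c(G_U)\cong F/\lambda_c$.
The next proof uses the argument on power maps that appears in \cite{FG} and \cite{gul}.

\begin{pro}
\label{criterion}
Let $U$ be a proper subspace of $V_c$, and let $G=G_U$.
\begin{enumerate}
\item
If $U\cap V_2=0$, then $\exp G=p^c$ and $|G^{p^{c-1}}|\ge p^2$, and $G$ is a Beauville group if and only if $p\ge 5$.
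\item
If $p$ is odd, $Y\in U$ and $X\notin U$, then $G$ is not a Beauville group.
\end{enumerate}
\end{pro}

\begin{proof}
We identify $G/\Phi(G)$ with $L_1$, and the central subgroup $\lambda_c(G)$ with $V_c/U$.
By Lemma \ref{layers}, if $g\in G$ has image $a\in L_1$, then
\[
g^{p^{c-1}}=q(a)+U,
\qquad\text{with $q(a)\in V_2$.}
\]

(i)
Every $g\in G\smallsetminus\Phi(G)$ has order $p^c$.
The subgroup of order $p$ of $\langle g\rangle$ is central, and it is generated by $q(a)+U$.
Two elements give the same subgroup if and only if their images span the same line of $L_1$.
This proves the first two assertions.
It also shows that two generating pairs form a Beauville structure if and only if the images of
\[
x_1,\quad y_1,\quad x_1y_1,\quad x_2,\quad y_2,\quad x_2y_2
\]
span six different lines.
There are $p+1$ lines in $L_1$, and any three of them can be written as $\langle a\rangle$, $\langle b\rangle$ and $\langle a+b\rangle$.
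Hence a Beauville structure exists if and only if $p+1\ge 6$.

(ii)
Every generating pair has an element $g$ whose image lies outside $\langle Y\rangle$.
Then $g^{p^{c-1}}$ generates $(L_1+U)/U$, which has order $p$.
So this subgroup lies in $\Sigma(x_1,y_1)$ for every generating pair $\{x_1,y_1\}$.
\end{proof}

Next we consider isomorphisms.
If $N$ and $N_1$ are open normal subgroups of $F$ contained in $\lambda_2$, then every isomorphism $F/N\to F/N_1$ lifts to an automorphism of $F$.
An automorphism which is trivial on $F/\lambda_2$ is trivial on all factors $\lambda_i/\lambda_{i+1}$.
Consequently $\GL_2(\F_p)$ acts linearly on $V_c$, and the isomorphism classes of the groups $G_U$ correspond to the orbits of $\GL_2(\F_p)$ on proper subspaces.

\begin{dfn}
A subspace $U$ of $V_c$ is \emph{generic\/} if $U\cap V_2=0$ and the stabiliser of $U$ in $\GL_2(\F_p)$ is trivial.
\end{dfn}

\begin{lem}
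\label{generic}
The proportion of subspaces of $V_c$ which are not generic is at most $p^{-d_c/2+O(1)}$.
\end{lem}

\begin{proof}
Write $d=d_c$.
By (\ref{gauss}), it suffices to show that there are at most $p^{O(1)}\GG(d-1)$ such subspaces.
As $|V_2|=p^3$, this bound holds for those which meet $V_2$ non-trivially.

Let $1\ne g\in\GL_2(\F_p)$.
In its action on $V_c$, it sends $q(a)$ to $q(ga)$, and $[X,Y]$ to $(\det g)[X,Y]$.
If it acted as a scalar $\alpha$, we would get $ga=\alpha a$ for all $a\in L_1$, and $\alpha^2=\alpha$.
This is impossible, so $g$ is not scalar on $V_c$.
Hence at most $p\,\GG(d-1)$ subspaces lie in an eigenspace of $g$.

Let $U$ be any other $g$-invariant subspace, say of dimension $w\ge 2$.
The eigenspaces of $g$ in $U$ are proper and their sum is direct, so their union has at most $p^{w-1}+p-1$ elements.
Thus $U$ has at least $(p-1)(p^{w-1}-1)\ge p^w/4$ vectors $v$ for which $v$ and $gv$ are independent.
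By counting the pairs $(v,U)$, the number of these subspaces of dimension $w$ is at most
\[
4p^{d-w}\binom{d-2}{w-2}_p\le 16p^{(w-1)(d-w)}\le 16\binom{d-1}{w-1}_p.
\]
So $g$ stabilises at most $(p+16)\GG(d-1)$ subspaces, and there are fewer than $p^4$ choices for $g$.
\end{proof}

\section{Normal subgroups with a large multiplicator}
\label{multiplicator}

The purpose of this section is to prove Theorem \ref{key}, which will show that the groups of Section \ref{last layer} far outnumber all the others.
First we need to know how much a subspace of $V_i$ grows under taking powers and commutators.
For a subspace $U$ of $V_i$, we define
\[
U^+=U+[U,X]+[U,Y]\subseteq V_{i+1},
\qquad
\partial U=\dim U^+-\dim U.
\]
An estimate of the same kind as (i) below, for more generators, is proved in \cite{HM}.

\begin{lem}
\label{expansion}
Let $i\ge 2$.
\begin{enumerate}
\item
Every subspace $U$ of $V_i$ satisfies $\partial U\ge \frac1{21}\dim U$.
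\item
If $U\subseteq V_i$ is not contained in $V_2$, then $\partial U\ge 2$.
\item
If $i\ge 3$, there is a subspace $W_i$ of $V_i$, of codimension at least $2\ell_{i+1}-3\ell_i$, such that
\[
\partial U\ge 2\dim\big((U+W_i)/W_i\big)
\]
for every subspace $U$ of $V_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i)
Order the words in $X$ and $Y$ first by length and then lexicographically.
The leading word of a non-zero element of $A$ is the largest word occurring in it.
A subspace has as many leading words as its dimension.
In particular, $L_5$ has $\ell_5=6$ of them.

Let $u$ and $v$ be leading words of $U$ and $L_5$, respectively.
If $uv\ne vu$, then the larger of these two words is a leading word of $[U,L_5]$.
Since $u$ is not empty, the equality $uv=vu$ forces $v$ to be the prefix of length $5$ of $u^5$.
So for each $u$ there are at least five words $v$ with $uv\ne vu$.
A given word has the form $uv$ or $vu$ for at most two pairs $(u,v)$.
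It follows that
\[
\dim\,[U,L_5]\ge \tfrac52\dim U.
\]

Now let $U^{(0)}=U$ and $U^{(j+1)}=(U^{(j)})^+$.
If $U^{(j)}=U^{(j-1)}\oplus C$, then $U^{(j+1)}=U^{(j)}+[C,X]+[C,Y]$.
Thus each increase in dimension is at most twice the previous one, and
\[
\dim U^{(5)}\le\dim U+31\,\partial U.
\]
By the Jacobi identity, $[U,L_5]\subseteq U^{(5)}$.
Hence $\partial U\ge\frac3{62}\dim U\ge\frac1{21}\dim U$.

(ii)
Let $m\ge 3$ be the largest degree of an element of $U$, and let $0\ne u\in L_m$ be the top homogeneous component of such an element.
A homogeneous element of $A$ which commutes with a non-zero $a\in L_1$ is a multiple of a power of $a$.
This is not the case for $u$, since $u$ vanishes in the commutative polynomial ring.
So $[u,X]$ and $[u,Y]$ are linearly independent.
They are the components of degree $m+1$ of two elements of $U^+$, which are therefore independent modulo $U$.

(iii)
The map $L_i\oplus L_i\to L_{i+1}$ given by $(u,v)\mapsto[u,X]+[v,Y]$ is onto, so its kernel $K$ has dimension $2\ell_i-\ell_{i+1}$.
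Let $P\subseteq L_i$ be the sum of the two projections of $K$, and put $W_i=V_{i-1}\oplus P$.
The codimension of $W_i$ is at least $\ell_i-2\dim K=2\ell_{i+1}-3\ell_i$.

Let $u_1,\ldots,u_b\in U$ be independent modulo $W_i$.
Their components of degree $i$ form a basis of a space $C$ with $C\cap P=0$, and so $K\cap(C\oplus C)=0$.
Hence the $2b$ elements $[u_j,X]$ and $[u_j,Y]$ have independent components of degree $i+1$, and $\partial U\ge 2b$.
\end{proof}

For an open normal subgroup $M$ of $F$ with $M\le\lambda_2$, we put
\[
M^*=[M,F]M^p,
\qquad
r(M)=\log_p|M:M^*|,
\qquad
U_i(M)=\varphi_i(M\cap\lambda_i).
\]
Thus $r(M)$ is the rank of the $p$-multiplicator of $F/M$.
By Lemma \ref{layers},
\begin{equation}
\label{growth}
U_i(M)^+\subseteq U_{i+1}(M^*)\subseteq U_{i+1}(M),
\qquad\text{for all $i\ge 2$.}
\end{equation}

From now on we assume that $c\ge 4$.
Let $\MM$ be the set of normal subgroups $M$ of $F$ such that $\lambda_c\le M\le\lambda_2$.
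For $M\in\MM$ we define
\[
k(M)=\log_p|M:\lambda_c|=\sum_{i=2}^{c-1}\dim U_i(M),
\qquad
t(M)=d_c-r(M).
\]
Since $r(\lambda_c)=d_c$, the integer $t(M)$ is the loss of rank mentioned in the introduction.
As $\lambda_{c+1}\le M^*$, we can also write
\begin{equation}
\label{formula t}
t(M)=\log_p|M^*:\lambda_{c+1}|-k(M).
\end{equation}

\begin{lem}
\label{properties t}
Let $M,N\in\MM$.
Then:
\begin{enumerate}
\item
$t(M)\ge\sum_{i=2}^{c-1}\partial U_i(M)\ge k(M)/21$.
In particular, $t(M)\ge 1$ if $M\ne\lambda_c$.
\item
$t(M)\le 2k(M)\le 44\dim U_{c-1}(M)$.
\item
$t(MN)+t(M\cap N)\le t(M)+t(N)$.
\item
At most $p^{d_{c-1}}$ members of $\MM$ contain $M$ as a subgroup of index $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i)
By (\ref{growth}), we have $\log_p|M^*:\lambda_{c+1}|\ge\sum_{i=2}^{c-1}\dim U_i(M)^+$.
Now apply (\ref{formula t}) and Lemma \ref{expansion}(i).

(ii)
Suppose that $N=\langle v\rangle M$ with $|N:M|=p$.
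Then $v^p$, $[v,x]$ and $[v,y]$ lie in $M$, and $M/M^*$ is central and elementary abelian.
Hence $N^*=\langle v^p,[v,x],[v,y]\rangle M^*$ and $|N^*:M^*|\le p^3$.
By (\ref{formula t}), we get $t(N)\le t(M)+2$, and the first inequality follows by induction on $k(M)$.

By (\ref{growth}) and Lemma \ref{expansion}(i), we have $\dim U_i(M)\le\frac{21}{22}\dim U_{i+1}(M)$.
Summing the geometric series gives $k(M)\le 22\dim U_{c-1}(M)$.

(iii)
We have $(MN)^*=M^*N^*$ and $(M\cap N)^*\le M^*\cap N^*$.
Since $k(MN)+k(M\cap N)=k(M)+k(N)$, the result follows from (\ref{formula t}).

(iv)
Let $Z/M$ consist of the elements of $\lambda_2/M$ which are central in $F/M$ and have order at most $p$.
Then $Z\in\MM$, and $Z$ contains all the subgroups in question.
Since $Z^p\le M$, Lemma \ref{layers} gives $U_i(Z)\subseteq U_{i+1}(M)$ for $2\le i\le c-2$.
Thus $k(Z)\le k(M)+d_{c-1}$, that is, $|Z:M|\le p^{d_{c-1}}$.
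\end{proof}

Property (iii) leads to a closure operation.
The construction is the one that Hrushovski \cite{hru} applies to a predimension in model theory.

\begin{dfn}
A subgroup $S\in\MM$ is \emph{saturated\/} if $t(N)>t(S)$ for every $N\in\MM$ which properly contains $S$.
\end{dfn}

For example, $\lambda_c$ is saturated, by Lemma \ref{properties t}(i).

\begin{lem}
\label{closure}
Every $M\in\MM$ lies in a smallest saturated subgroup $\widehat M$, and $t(\widehat M)\le t(M)$.
\end{lem}

\begin{proof}
Among the members of $\MM$ containing $M$, consider those for which $t$ is least, and let $\widehat M$ be a maximal one.
Then $\widehat M$ is saturated and $t(\widehat M)\le t(M)$.
If $S$ is saturated and contains $M$, then $t(\widehat M\cap S)\ge t(\widehat M)$.
Lemma \ref{properties t}(iii) gives $t(\widehat MS)\le t(S)$, and so $\widehat M\le S$.
\end{proof}

We can now count the subgroups with a given loss of rank.
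Saturation by itself gives a bound with main term $td_{c-1}$ in the exponent.
That is exactly the borderline, and it is parts (ii) and (iii) of Lemma \ref{expansion} that take us below it.

\begin{pro}
\label{small loss}
Let $\kappa=1/6000$ and $\theta(t)=\max\{1,\kappa t\}$.
If $c$ is large enough then, for every $t\ge 1$, the number of $M\in\MM$ with $t(M)=t$ is at most
\[
p^{(t-\theta(t))d_{c-1}+O(t^2)}.
\]
\end{pro}

\begin{proof}
Write $d=d_{c-1}$ and $W=W_{c-1}$, and let $e$ be the codimension of $W$ in $V_{c-1}$.
We have $e\ge 2\ell_c-3\ell_{c-1}\sim d/2$, so we may assume that $e\ge d/3$.

We first count the saturated subgroups $S$ with $t(S)=s\ge 1$.
Given $S$, we construct a chain of saturated subgroups
\[
\lambda_c=S_0<S_1<\cdots<S_m=S
\]
as follows.
If $S_{j-1}\ne S$, choose $v_j\in S$ such that $M_j=\langle v_j\rangle S_{j-1}$ is normal in $F$ and $|M_j:S_{j-1}|=p$, and put $S_j=\widehat{M_j}$.
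Then $S_j\le S$ by Lemma \ref{closure}.
Any element of $S\cap\lambda_{c-1}$ outside $S_{j-1}$ is a valid choice for $v_j$, and we choose such an element as long as there is one.
Since $U_{c-1}(S)\ne 0$ by Lemma \ref{properties t}(ii), there is then an index $h\ge 1$ with
\[
v_1,\ldots,v_h\in\lambda_{c-1}
\qquad\text{and}\qquad
S_h\cap\lambda_{c-1}=S\cap\lambda_{c-1}.
\]
Put $a=t(S_h)$.
The function $t$ increases strictly along the chain, because its terms are saturated.
Hence
\[
h\le a
\qquad\text{and}\qquad
m-h\le s-a.
\]
The subgroup $S_j$ is determined by $M_j$, and by Lemma \ref{properties t}(iv) there are at most $p^d$ choices for $M_j$ once $S_{j-1}$ is known.
We now estimate the number of chains in two ways.

If $t(S_1)\ge 2$ then $m\le s-1$.
If $t(S_1)=1$ then $\partial U_{c-1}(S_1)\le 1$.
By Lemma \ref{expansion}(ii), we then have $\varphi_{c-1}(v_1)\in V_2$, which leaves at most $p^3$ choices for $S_1$, and there are at most $s-1$ further steps.
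Thus the number of subgroups $S$ is at most
\begin{equation}
\label{first bound}
2s\,p^{(s-1)d+3}.
\end{equation}

For the second estimate, let $U=U_{c-1}(S)=U_{c-1}(S_h)$.
By Lemma \ref{properties t}(i), we have $\partial U\le a$.
This has two consequences.
On the one hand,
\[
s\le 44\dim U\le 924\,\partial U\le 924a.
\]
On the other hand, by Lemma \ref{expansion}(iii), the vectors $\varphi_{c-1}(v_1),\ldots,\varphi_{c-1}(v_h)$ span modulo $W$ a space of dimension at most $b=\lfloor a/2\rfloor$.
Fix $h$, $a$ and $m$.
This space can be chosen in at most $p^{be}$ ways, and then each of the $h$ vectors in at most $p^{d-e+b}$ ways.
The vectors determine $S_h$, so the number of possibilities for $S_h$ is at most
\[
p^{be+h(d-e+b)}\le p^{ad-ae/2+a^2}.
\]
The rest of the chain can be chosen in at most $p^{(s-a)d}$ ways.
Now $ae/2\ge sd/5544\ge\kappa sd$, and there are at most $s^3$ triples $(h,a,m)$.
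Hence the number of subgroups $S$ is at most
\begin{equation}
\label{second bound}
s^3\,p^{(1-\kappa)sd+s^2}.
\end{equation}
By (\ref{first bound}) and (\ref{second bound}), this number is at most $p^{(s-\theta(s))d+O(s^2)}$.

Finally, let $M\in\MM$ be arbitrary with $t(M)=t$, and put $S=\widehat M$.
Then $1\le t(S)\le t$, and $k(S)\le 21t$ by Lemma \ref{properties t}(i).
A group of order $p^k$ has at most $p^{k^2}$ subgroups, so each $S$ arises from at most $p^{441t^2}$ subgroups $M$.
Since $s-\theta(s)$ is an increasing function of $s$, summing over $1\le s\le t$ completes the proof.
\end{proof}

Because of the term $O(t^2)$, this proposition is only useful when $t$ is small compared with $d_c$.
For the remaining subgroups we count layer by layer, in the spirit of Mann \cite{man}.
We need the following form of the bound of Gasch\"utz, Neub\"user and Yen \cite{GNY} for the Schur multiplier.

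\begin{lem}
\label{rank bound}
If $M\le\lambda_2$ is a normal subgroup of $F$ of index $p^m$, then $r(M)\le m+1$.
\end{lem}

\begin{proof}
Let $F/MF'\cong C_{p^a}\times C_{p^b}$ with $a\ge b\ge 1$, and put $j=m-a-b$.
The group $F'/[MF',F]$ is cyclic of order at most $p^b$.
Join $M$ to $MF'$ by a chain of normal subgroups of $F$ with $j$ steps of index $p$.
If $H<\langle v\rangle H$ is one of these steps, then $[\langle v\rangle H,F]/[H,F]$ is generated by $[v,x]$ and $[v,y]$, which are central of order at most $p$ modulo $[H,F]$.
Hence $|F':[M,F]|\le p^{b+2j}$.
Since $|F':M\cap F'|=p^j$, we get
\[
|M\cap F':[M,F]|\le p^{b+j}\le p^{m-1}.
\]
As $M/(M\cap F')\cong\Z_p^2$, the group $M/[M,F]$ can be generated by $m+1$ elements.
\end{proof}

\begin{pro}
\label{large loss}
For every $\varepsilon\in(0,1/2)$ there is $\eta>0$ such that, for all large enough $c$ and all $p$,
\[
\sum_{\substack{M\in\MM\\ k(M)\ge\varepsilon d_c}} p^{r(M)^2/4}\le p^{(1/4-\eta)d_c^2}.
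\]
\end{pro}

\begin{proof}
Fix the numbers $u_i=\dim U_i(M)$ for $2\le i\le c-1$.
There are at most $(d_c+1)^c\le p^{O(c^2)}$ choices for them, so it suffices to bound the part of the sum that corresponds to one choice.
Put $u_1=0$, and
\[
w_i=d_i-u_i,
\qquad
m_i=w_1+\cdots+w_i,
\qquad
m=m_{c-1}.
\]
Consider the series $\lambda_2=M\lambda_2\ge M\lambda_3\ge\cdots\ge M\lambda_c=M$.
The subgroup $M\lambda_{i+1}$ contains $(M\lambda_i)^*$ and has index $p^{w_i}$ in $M\lambda_i$.
By Lemma \ref{rank bound} and (\ref{gauss}), the number of possibilities for $M$ is at most
\[
\prod_{i=2}^{c-1}4p^{w_i(m_{i-1}+1-w_i)}.
\]
We have $\sum_{i\ge2}w_im_{i-1}=\frac12(m^2-\sum_{i\ge1}w_i^2)$, and also $r(M)\le m+1$.
So our part of the sum is at most $p^{E+O(d_c)}$, where
\[
E=\frac34m^2-\frac32\sum_{i=1}^{c-1}w_i^2.
\]

Define $u$ and $v$ by $u_{c-1}=ud_c$ and $u_2+\cdots+u_{c-2}=vd_c$, so that $u+v\ge\varepsilon$.
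By (\ref{asymptotics}), we have $m=(1-u-v+o(1))d_c$.
If $u+v\ge 1/2$, this already gives $E\le(3/16+o(1))d_c^2$.

Assume then that $u+v\le 1/2$.
Again by (\ref{asymptotics}),
\begin{align*}
\sum_{i=1}^{c-1}w_i^2
&\ge\sum_{i=1}^{c-1}d_i^2-2d_{c-1}u_{c-1}+u_{c-1}^2-2d_{c-2}\,vd_c
\\
&=\Big(\frac13-u+u^2-\frac v2+o(1)\Big)d_c^2.
\end{align*}
Substituting, we obtain
\[
\frac{E}{d_c^2}\le\frac14-\frac34\Big(v(1-2v)+(u-v)^2\Big)+o(1).
\]
The function $v(1-2v)+(u-v)^2$ is positive on the compact set given by $u,v\ge0$ and $\varepsilon\le u+v\le1/2$.
So it has a positive minimum there, and the result follows.
\end{proof}

Combining the two propositions, we get the estimate on which our main theorems depend.

\begin{thm}
\label{key}
The sum
\[
\Delta=\sum_{\substack{M\in\MM\\ M\ne\lambda_c}}p^{(r(M)^2-d_c^2)/4}
=\sum_{\substack{M\in\MM\\ M\ne\lambda_c}}p^{-t(M)d_c/2+t(M)^2/4}
\]
is negligible.
\end{thm}

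\begin{proof}
Since $d_c/2\sim 2^c/c$, we have to prove that $\Delta\le p^{-(1+o(1))d_c/2}$.
Write $d_{c-1}=(1+\delta)d_c/2$, where $\delta=o(1)$.
By Proposition \ref{small loss}, there is an absolute constant $C\ge 1$ such that the subgroups with $t(M)=t$ contribute at most $p^{f(t)}$, where
\[
f(t)=(t-\theta(t))d_{c-1}-\frac{td_c}{2}+\frac{Ct^2}{2}.
\]
Using that $t\le\theta(t)/\kappa$, we get
\[
f(t)\le-\frac{\theta(t)d_c}{2}\Big(1-\frac{|\delta|}{\kappa}-\frac{Ct}{\kappa d_c}\Big).
\]
Put $\varepsilon=\kappa/(8C)$.
If $t<2/\kappa$, then the last factor is $1+o(1)$, and so $f(t)\le-(1+o(1))d_c/2$.
If $2/\kappa\le t\le 2\varepsilon d_c$, then $\theta(t)\ge2$ and the last factor is at least $1/2$ for large $c$, and so $f(t)\le-d_c/2$.
There are at most $d_c\le p^{O(c)}$ values of $t$.
Hence the subgroups with $t(M)\le2\varepsilon d_c$ make a negligible contribution.

All other subgroups satisfy $k(M)\ge\varepsilon d_c$, by Lemma \ref{properties t}(ii).
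By Proposition \ref{large loss}, they contribute at most $p^{-\eta d_c^2}$, which is also negligible.
\end{proof}

\section{Counting Beauville groups}

In this section we deduce the theorems stated in the introduction.
Observe that a negligible function remains negligible after multiplication by $p^{O(1)}$, and in particular by $|\GL_2(\F_p)|=(p^2-1)(p^2-p)$.

\begin{proof}[Proof of Theorem B]
Every $2$-generator $p$-group of $p$-class $c$ is isomorphic to $F/N$, for some normal subgroup $N$ with $\lambda_{c+1}\le N\le\lambda_2$.
Suppose that $N\not\le\lambda_c$, and put $M=N\lambda_c$.
Then $M\in\MM\smallsetminus\{\lambda_c\}$, and
\begin{equation}
\label{sandwich}
M^*=N^*\lambda_{c+1}\le N\le M.
\end{equation}
So each $M$ comes from at most $\GG(r(M))$ subgroups $N$.
By (\ref{gauss}), the number of subgroups $N\not\le\lambda_c$ is at most $p^{O(1)}\Delta\,\GG(d_c)$.

By Theorem \ref{key} and Lemma \ref{generic}, the number of groups which are not isomorphic to $G_U$ for a generic $U$ is therefore a negligible multiple of $\GG(d_c)$.
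On the other hand, all but a negligible proportion of the subspaces of $V_c$ are generic, and the generic subspaces fall into orbits of length $|\GL_2(\F_p)|$.
This gives the asymptotic formula.
It also shows that all but a negligible proportion of the groups are of the form $G_U$ with $U$ generic.
These groups have the required properties by Proposition \ref{criterion}(i).
\end{proof}

\begin{proof}[Proof of Theorem A]
If $U$ is generic, then $G_U$ is a Beauville group if and only if $p\ge5$, by Proposition \ref{criterion}(i).
So the previous proof shows that $1-\beta(p,c)$ is negligible for $p\ge5$, and that $\beta(p,c)$ is negligible for $p=2$ and $3$.

It remains to bound $1-\beta(p,c)$ from below when $p\ge5$.
For large $c$, the number of subspaces of $V_c$ which contain $Y$ but not $X$ is
\[
\GG(d_c-1)-\GG(d_c-2)=p^{-d_c/2+O(1)}\GG(d_c).
\]
By Proposition \ref{criterion}(ii), none of the corresponding groups is a Beauville group, and each isomorphism class occurs fewer than $p^4$ times.
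By Theorem B, we conclude that $1-\beta(p,c)\ge p^{-d_c/2+O(1)}$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem C]
Put $w=n-n_{c-1}$, so that $d_c/2\le w\le d_c$.
The groups under consideration are the quotients $F/N$ of order $p^n$ with $\lambda_{c+1}\le N\le\lambda_2$.
The subgroups $N\le\lambda_c$ correspond to the subspaces $U$ of $V_c$ of codimension $w$.
They give at least $p^{-4}\binom{d_c}{w}_p$ isomorphism classes.
A fixed non-zero vector lies in a proportion of at most $p^{-w}$ of these subspaces.
So the proportion with $U\cap V_2\ne0$ is at most $p^{3-d_c/2}$, and Proposition \ref{criterion}(i) applies to all the others.

Now suppose that $M=N\lambda_c\ne\lambda_c$, and write $k=k(M)$ and $t=t(M)$.
By (\ref{sandwich}), $N/M^*$ is a subspace of codimension $w+k$ in $M/M^*$.
The function $z(d_c-z)$ is decreasing for $z\ge d_c/2$.
Hence, for a given $M$, the number of possibilities for $N$ is at most
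\[
4p^{(w+k)(d_c-t-w-k)}\le 4p^{w(d_c-w)-t(w+k)}\le 4p^{-td_c/2}\binom{d_c}{w}_p.
\]
Summing over $M$ gives at most $4\Delta\binom{d_c}{w}_p$ subgroups $N$.
By Theorem \ref{key}, the proportion of exceptions is at most $p^{-(1+o(1))d_c/2}$.
Since $n\le n_c\sim2d_c$, the theorem follows.
\end{proof}

We finish with an application to real structures.
A Beauville group $G$ is \emph{strongly real\/} if it has a Beauville structure and an automorphism which, up to conjugation, inverts both elements of each generating pair.
Fairbairn \cite[Section 5]{fai} considered it likely that most Beauville $p$-groups are strongly real.
When we count by $p$-class, the opposite holds for $p\ge 5$.

\begin{cor}
For $p\ge5$, the proportion of strongly real groups among the Beauville $p$-groups of $p$-class $c$ is negligible.
\end{cor}

\begin{proof}
If $G_U$ is strongly real, then it has an automorphism inducing $-1$ on its Frattini quotient.
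Lifting this automorphism to $F$, we see that $-1\in\GL_2(\F_p)$ stabilises $U$, and so $U$ is not generic.
The result now follows from Theorem A and the proof of Theorem B.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF}
N. Barker, N. Boston and B. Fairbairn,
A note on Beauville $p$-groups,
\textit{Exp. Math.} \textbf{21} (2012), 298--306.

\bibitem{BK}
R.M. Bryant and L.G. Kov\'acs,
Lie representations and groups of prime power order,
\textit{J. London Math. Soc. (2)} \textbf{17} (1978), 415--421.

\bibitem{cat}
F. Catanese,
Fibred surfaces, varieties isogenous to a product and related moduli spaces,
\textit{Amer. J. Math.} \textbf{122} (2000), 1--44.

\bibitem{fai}
B. Fairbairn,
Recent work on Beauville surfaces, structures and groups,
in \textit{Groups St Andrews 2013}, Cambridge University Press, 2015; arXiv:1405.7547.

\bibitem{FMP}
B. Fairbairn, K. Magaard and C. Parker,
Generation of finite quasisimple groups with an application to groups acting on Beauville surfaces,
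\textit{Proc. London Math. Soc. (3)} \textbf{107} (2013), 744--798.

\bibitem{FG}
G.A. Fern\'andez-Alcober and \c{S}. G\"ul,
Beauville structures in finite $p$-groups,
\textit{J. Algebra} \textbf{474} (2017), 1--23.

\bibitem{FGV}
G.A. Fern\'andez-Alcober, \c{S}. G\"ul and M. Vannacci,
On the asymptotic behaviour of the number of Beauville and non-Beauville $p$-groups,
arXiv:1810.10986.

\bibitem{FGJ}
Y. Fuertes, G. Gonz\'alez-Diez and A. Jaikin-Zapirain,
On Beauville surfaces,
\textit{Groups Geom. Dyn.} \textbf{5} (2011), 107--119.

\bibitem{GLL}
S. Garion, M. Larsen and A. Lubotzky,
Beauville surfaces and finite simple groups,
\textit{J. Reine Angew. Math.} \textbf{666} (2012), 225--243.

\bibitem{GNY}
W. Gasch\"utz, J. Neub\"user and T. Yen,
\"Uber den Multiplikator von $p$-Gruppen,
\textit{Math. Z.} \textbf{100} (1967), 93--96.

\bibitem{gul}
\c{S}. G\"ul,
Beauville structures in $p$-central quotients,
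\textit{J. Group Theory} \textbf{20} (2017), 257--267.

\bibitem{GM}
R. Guralnick and G. Malle,
Simple groups admit Beauville structures,
\textit{J. London Math. Soc. (2)} \textbf{85} (2012), 694--721.

\bibitem{HM}
G.T. Helleloid and U. Martin,
The automorphism group of a finite $p$-group is almost always a $p$-group,
\textit{J. Algebra} \textbf{312} (2007), 294--329.

\bibitem{hru}
E. Hrushovski,
A new strongly minimal set,
\textit{Ann. Pure Appl. Logic} \textbf{62} (1993), 147--166.

\bibitem{HB}
B. Huppert and N. Blackburn,
\textit{Finite Groups II}, Springer, 1982.

\bibitem{jai}
A. Jaikin-Zapirain,
The number of finite $p$-groups with bounded number of generators,
in \textit{Finite Groups 2003}, de Gruyter, 2004.

\bibitem{man}
A. Mann,
Enumerating finite groups and their defining relations,
\textit{J. Group Theory} \textbf{1} (1998), 59--64.

\bibitem{mar}
U. Martin,
Almost all $p$-groups have automorphism group a $p$-group,
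\textit{Bull. Amer. Math. Soc.} \textbf{15} (1986), 78--82.

\bibitem{obr}
E.A. O'Brien,
The $p$-group generation algorithm,
\textit{J. Symbolic Comput.} \textbf{9} (1990), 677--698.

\end{thebibliography}

\end{document}
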